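\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathbb A}}
\newcommand\kk{{\mathbf k}}
\newcommand\cO{{\mathcal O}}
\newcommand\cJ{{\mathcal J}}
\newcommand\const{{\mathrm{const}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}{Proposition}
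\renewcommand{\themainproposition}{\Alph{mainproposition}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\subjclass[2020]{14R10, 37F80, 14M25}
\title[Quadratic dynamical degrees in dimension three]
{Quadratic integers that are not dynamical degrees of automorphisms of the affine $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and van Santen realised every quadratic weak Perron number as the dynamical degree of an automorphism of $\A^4$. They showed that affine-triangular automorphisms of $\A^3$ do not suffice for this, and asked whether arbitrary automorphisms of $\A^3$ do. We prove that in characteristic zero the answer is no. No automorphism of $\A^3$, tame or wild, has dynamical degree $(5+\sqrt5)/2$, and the same holds for each quadratic weak Perron number of prime norm that is at most twice its conjugate. On the other hand, every prime $p$ is the norm of a dynamical degree of size $O(p^{2/3})$ in dimension $3$.
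\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Realising weak Perron numbers as dynamical degrees}
Let $\kk$ be a field. The degree of an automorphism $f=(f_1,\dots,f_n)$ of $\A^n=\A^n_\kk$ is the largest degree of the $f_i$, and its \emph{dynamical degree} is
\[\lambda(f)=\lim_{r\to\infty}\deg(f^r)^{1/r}.\]
A \emph{weak Perron number} is a real algebraic integer $\lambda\ge1$ that has no Galois conjugate of larger modulus. Quadratic integers are understood to be irrational. The conjugate of an element $\gamma$ of a quadratic field is written $\gamma'$, and $\gamma\gamma'$ is its \emph{norm}.

By \cite[Theorem~2]{BvS22}, each weak Perron number $\lambda$ is the dynamical degree of an affine-triangular automorphism of some $\A^n$. If $\lambda$ is quadratic, the least such $n$ is $3$ when $\lambda'<0$ and $4$ when $\lambda'>0$. The last lower bound depends on the restriction to affine-triangular maps. Indeed, it is shown in \cite[\S4.4]{BvS22} that the largest root of
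\begin{equation}\label{Eq:Known}
x^2-Tx+rs,\qquad r,s\ge1,\quad T>r+s,
\end{equation}
is the dynamical degree of an automorphism of $\A^3$. Blanc and van Santen ask there whether all quadratic weak Perron numbers occur in $\Aut(\A^3)$. They single out the case of $(5+\sqrt5)/2$, which had been raised by Furter and Poloni. Our first theorem answers both questions.

\begin{maintheorem}\label{Thm:Obstruction}
Let $\kk$ be of characteristic zero, and let $\lambda$ be a quadratic weak Perron number whose norm is a prime number $p$. Suppose that
\[\lambda\le2\lambda'\qquad\text{or}\qquad\lambda=\frac{5+\sqrt5}{2}.\]
Then $\lambda$ is not the dynamical degree of any automorphism of $\A^3$. The least $n$ such that $\lambda$ is the dynamical degree of an automorphism of $\A^n$ is thus $4$.
\end{maintheorem}

The first condition says that $\lambda$ is the largest root of $x^2-Tx+p$, where $T$ is a positive integer with $4p<T^2\le 9p/2$. There are about $0.12\sqrt p$ such numbers of norm $p$. The first ones are
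\[\frac{7+\sqrt5}{2},\quad\frac{9+\sqrt5}{2},\quad5+\sqrt2,\quad\frac{11+\sqrt5}{2}.\]

Theorem~\ref{Thm:Obstruction} also shows that $(5+\sqrt5)/2$ is the smallest quadratic weak Perron number that does not occur in dimension $3$. Indeed, those with $0<\lambda'<1$ are given by \eqref{Eq:Known} with $s=1$, and $\lambda'>1$ forces $\lambda-1\ge(3+\sqrt5)/2$.

The numbers of norm $p$ provided by \eqref{Eq:Known} are all larger than $p$, and one could expect that there are no others. This is far from being true.

\begin{maintheorem}\label{Thm:Examples}
There is a constant $c$ such that, for each field $\kk$ and each prime $p$, some automorphism of $\A^3$ has a dynamical degree which is a quadratic integer of norm $p$ and is at most $c\,p^{2/3}$.
\end{maintheorem}

In characteristic zero, the smallest quadratic weak Perron number of norm $p$ that occurs in $\Aut(\A^3)$ therefore lies between $\sqrt{2p}$ and $c\,p^{2/3}$. We do not close this gap, and a complete description of the dynamical degrees in dimension $3$ remains open (Question~\ref{Question}).

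\subsection{Results in the literature on dynamical degrees of automorphisms}
Dynamical degrees of automorphisms of $\A^2$ are integers, and those of dominant endomorphisms of $\A^2_\CC$ are algebraic integers of degree at most $2$ \cite{FJ07}. In dimension $3$, the values are known for affine-triangular automorphisms \cite[Theorem~1]{BvS22} and for automorphisms of degree at most $3$ \cite{BvS19}. For an arbitrary automorphism of $\A^3$ in characteristic zero, Dang and Favre proved that $\lambda(f)$ is algebraic of degree at most $6$ \cite{DF21}. Shao and Sun treat affine-triangular automorphisms of $\A^4$ \cite{SS25}, and Shao has found an endomorphism of $\A^3$ with a transcendental second dynamical degree \cite{Sha26}.

These results either concern special families or bound the degree of $\lambda(f)$ over $\QQ$. To our knowledge, no quadratic weak Perron number had been excluded from $\Aut(\A^3)$.

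\subsection{Description of the techniques}
An automorphism is defined over a finitely generated field, so it is enough to prove Theorem~\ref{Thm:Obstruction} for $\kk=\CC$. We make this assumption everywhere except in \S\ref{Sec:Examples}. The proof makes no use of generators of $\Aut(\A^3)$. It studies the Newton--Okounkov cones \cite{KK12,LM09} of a family of valuations attached to $f$.

\begin{definition}
A \emph{degree function} is a map $\nu$ from $\CC(x,y,z)^*$ to a totally ordered abelian group such that $-\nu$ is a valuation that is trivial on $\CC^*$. It is \emph{full} if its group of values $\Lambda$ is isomorphic to $\ZZ^3$. In this case, $\Sigma\subset\Lambda$ denotes the set of values of the non-zero polynomials and $C\subset\Lambda\otimes\RR$ the closed convex cone spanned by $\Sigma$. We also put
\[o=\nu\bigl(P_1P_2P_3/\Jac(P_1,P_2,P_3)\bigr)\in\Lambda,\]
where the $\nu(P_i)$ are linearly independent. By \eqref{Eq:Jac} below, $o$ does not depend on the $P_i$.

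A full degree function is \emph{admissible} if $o$ is primitive in $\Lambda$ and if there are $c>0$ and a non-decreasing linear form $\delta\colon\Lambda\to\RR$ such that $\delta(o)>0$ and $\delta(\nu(P))\ge c\deg(P)$ for all polynomials $P\neq0$. A \emph{facet} of $C$ is a face of dimension $2$. It is \emph{regular} if its inner normal is positive on $o$.
\end{definition}

We do not control the whole cone $C$, but its regular facets are very constrained.

\begin{mainproposition}\label{Prop:Cones}
Let $\nu$ be a full degree function.
\begin{enumerate}
\item Each point of $\Lambda$ in the interior of $C$ belongs to $o+\Sigma$.
\item If $\nu$ is admissible, each regular facet has an inner normal $\psi\colon\Lambda\to\ZZ$ with $\psi(o)=1$.
\item If $\nu$ is admissible and $C$ has at least three regular facets, then $C$ is simplicial.
\end{enumerate}
\end{mainproposition}

This is proven in \S\ref{Sec:Cones}. Part (1) uses multiplier ideals, which were applied to Newton--Okounkov bodies in \cite{KL17}. Part (3) uses $H^3_c(\CC^3,\QQ)=0$. It is modelled on the fact that degenerations of $\PP^2$ with quotient singularities have Picard number one (see \cite{HP10}).

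In \S\ref{Sec:Path} we extend the invariant valuation of \cite{DF21} to an invariant path, which plays the role of a segment of the valuative tree in \cite{FJ07}.

\begin{mainproposition}\label{Prop:Path}
Let $f\in\Aut(\A^3)$ be such that $\lambda=\lambda(f)$ is a quadratic integer with $\lambda'>1$. There are $t_1>0$, a derivation $D$ of $\CC(x,y,z)$ and real-valued degree functions $\delta_t$, $0\le t<t_1$, such that the following hold for all polynomials $P\ne0$:
\begin{enumerate}
\item $0\le\delta_0(P)\in\QQ(\lambda)$ and $\delta_t(P)=\max_{i\ge0}(\delta_0(D^iP)+it)$;
\item $\delta_t(P\circ f)=\lambda\,\delta_{t/\lambda}(P)$;
\item $\delta_t(P)\ge c_t\deg(P)$, where $c_t>0$ if $t>0$.
\end{enumerate}
\end{mainproposition}

In \S\ref{Sec:Motion} we follow the cones along this path. Jumps of Newton--Okounkov bodies along a path of valuations were studied for $\PP^2$ in \cite{CFK16}. Ours consist in moving a convex summand from the lower to the upper boundary, as in Altmann's Minkowski decompositions \cite{Alt95} and in the mutations of \cite{ACGK12}. Between the times $t$ and $t/\lambda$, the group of values grows by the index $\lambda\lambda'$, while a distinguished facet is stretched by the factor $\lambda/\lambda'$. If the index is prime, all of it is gained at a single moment, and we show that this cannot be combined with a small stretch.

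\begin{mainproposition}\label{Prop:Ineq}
Let $f\in\Aut(\A^3)$ be such that $\lambda=\lambda(f)$ is a quadratic integer of prime norm $p$ with $1<\lambda'<\lambda\le3\lambda'$. Then
\[\lambda>2\lambda'\qquad\text{and}\qquad(\lambda-1)(\lambda-\lambda')^2>4(p-1).\]
\end{mainproposition}

Theorem~\ref{Thm:Obstruction} is deduced from this at the end of \S\ref{Sec:Motion}. The proof of Theorem~\ref{Thm:Examples}, in \S\ref{Sec:Examples}, can be read independently.

\section{Cones associated to degree functions and the proof of Proposition~\ref{Prop:Cones}}\label{Sec:Cones}

\subsection{Charts}\label{SubSec:Charts}
We will use Abhyankar's inequality \cite{Abh56}: for a degree function, the rational rank of the group of values and the transcendence degree of the residue field add up to at most $3$, and in case of equality the group is finitely generated. In particular, a degree function of rational rank $3$ is full and has residue field $\CC$. The number of values that it takes on a finite-dimensional vector space is then the dimension of this space.

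Let $\nu$ be full and let $\omega=dx\wedge dy\wedge dz$. Given finitely many non-zero rational functions, add to them $x,y,z$ and some functions whose values generate $\Lambda$. Choose a birational morphism $V\to\PP^3$, with $V$ smooth and projective, such that the divisors of $\omega$ and of all these functions are supported on one simple normal crossing divisor. The centre of $\nu$ is a closed point $q\in V$. In suitable local coordinates $z_1,z_2,z_3$ at $q$, each of our functions is a Laurent monomial times a unit. We call this a \emph{chart} adapted to the functions.

The $\nu(z_i)$ form a basis of $\Lambda$. Denote by $\chi^m$ the Laurent monomial of value $m$. Each polynomial $P$ has an expansion $\sum c_m\chi^m$ at $q$. It is a sum of finitely many of the monomials that occur, multiplied by units, so $\nu(P)$ is the largest $m$ with $c_m\ne0$. The same rule attaches a full degree function to every total order on the group $\Lambda$ for which the $\nu(z_i)$ are negative. All degree functions with centre $q$ that give independent values to the $z_i$ arise in this way.

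Write $\omega_0=\bigwedge dz_i/z_i$, and define $o$ by the condition that $\omega/(\chi^o\omega_0)$ is a unit. Put
\[J(P_1,P_2,P_3)=\frac{\Jac(P_1,P_2,P_3)}{P_1P_2P_3}=\det\Bigl(\frac{z_k}{P_i}\frac{\partial P_i}{\partial z_k}\Bigr)\frac{\omega_0}{\omega}.\]
The entries of this matrix have value $\le0$, and their residues are the coordinates of the $\nu(P_i)$. Hence, for non-zero rational functions $P_i$,
\begin{equation}\label{Eq:Jac}
\nu(J(P_1,P_2,P_3))\le-o,\quad\text{with equality if the $\nu(P_i)$ are independent.}
\end{equation}

\subsection{Interior lattice points}

\begin{proof}[Proof of Proposition~\ref{Prop:Cones}(1)]
Let $m\in\Lambda$ be interior to $C$. Pick finitely many polynomials whose values span a cone with $m$ in its interior. There is an integer $d$ such that each rational point close to $m$ has the form $\nu(Q)/k$, where $Q$ is a product of these polynomials and $\deg Q\le kd$. Let $\Omega$ be the space of regular $3$-forms on $\A^3$ with a pole of order at most $d$ along the plane at infinity $H$. Choose a basis $(P_i\omega)_i$ of $\Omega$ such that the $\nu(P_i)$ are distinct. Take a chart adapted to all polynomials chosen so far, and a rational linear form $\ell$ on $\Lambda$ that is negative on the $\nu(z_i)$.

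Choose rational points $m_1,\dots,m_4$ close to $m$ such that $\ell(m_4)<\ell(m)$, and such that the triangle $m_1m_2m_3$ lies in the plane $\ell=\ell(m)$ and contains $m$ in its interior. Write $m_i=\nu(Q_i)/k$ as above. Let $\pi\colon V'\to V$ be a log resolution on which the $Q_i$ generate an invertible sheaf $\cO(G)$ of rational functions. The divisor $G$ is base-point free and $G\le kdH$. It is big, since $Q_1/Q_4$, $Q_2/Q_4$, $Q_3/Q_4$ have independent values and are thus algebraically independent. The Kawamata--Viehweg theorem \cite[\S9.1.C]{Laz04} gives $H^1(V',K_{V'}+\lceil G/k\rceil)=0$. So the sheaf
\[\cJ=\pi_*\cO(K_{V'}+\lceil G/k\rceil)\subset\cO(K_V+dH)\]
satisfies $H^1(V,\cJ)=0$.

Near $q$, the $Q_i$ generate a monomial module. By Howald's formula \cite[Theorem~9.3.27]{Laz04}, $\cJ$ is generated there by the forms $\chi^n\omega_0$ with $n$ in the interior of
\[\conv(m_1,\dots,m_4)+\textstyle\sum_i\RR_{\ge0}\,\nu(z_i).\]
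All these $n$ satisfy $\ell(n)<\ell(m)$. Moreover, $m+N\nu(z_i)$ is one of them for each $i$ and all large $N$. Adding $\chi^m\omega_0$ to $\cJ$ thus changes the sheaf at the point $q$ only. As $H^1(V,\cJ)=0$, the new sheaf has a global section $\eta$ that is congruent to $\chi^m\omega_0$ modulo $\cJ_q$.

The form $\eta$ is a section of $\cO(K_V+dH)$ outside $q$, hence everywhere, so $\eta\in\Omega$. Its $\ell$-leading part is $\chi^m\omega_0$. On the other hand, the $\ell$-leading part of an element of $\Omega$ is a linear combination of the distinct monomials $\chi^{o+\nu(P_i)}\omega_0$. Hence $m=o+\nu(P_i)$ for some $i$.
\end{proof}

Let $\nu$ be admissible, with linear form $\delta$, and normalise volumes by $\Lambda$. Counting lattice points, we obtain
\begin{equation}\label{Eq:Count}
\lim_{N\to\infty}N^{-3}\dim\{P\in\CC[x,y,z]\mid\delta(\nu(P))\le N\}=\Vol(C\cap\{\delta\le1\}).
\end{equation}
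The left-hand side is finite, so the convex set $C\cap\{\delta\le1\}$ is compact.

\subsection{Regular facets}

\begin{proof}[Proof of Proposition~\ref{Prop:Cones}(2)]
Write $\Lambda=M\times\ZZ$ with $o=(0,1)$. For $\gamma$ in the interior $\Theta$ of the projection of $C$ to $M\otimes\RR$, let
\[h(\gamma)=\min\{j\in\RR\mid(\gamma,j)\in C\}.\]
The function $h$ is finite, convex and homogeneous. If $0\ne\gamma\in\Theta\cap M$ and $N$ is large, then $(N\gamma,\lfloor Nh(\gamma)\rfloor+1)$ is interior to $C$. Part (1) gives $(N\gamma,\lfloor Nh(\gamma)\rfloor)\in C$, so $Nh(\gamma)\in\ZZ$ for all large $N$. Therefore $h(\gamma)\in\ZZ$.

For $\gamma_1\in M$, the directional derivative $\lim_N(h(N\gamma+\gamma_1)-h(N\gamma))$ is then an integer. So the one-sided gradients of $h$ along rational rays are integral. They are locally bounded and vary monotonically with the ray. It follows that $h$ is locally piecewise linear on $\Theta\setminus\{0\}$, with integral gradients. The regular facets are the closures of the graphs of the linear pieces.
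\end{proof}

This proof shows that the regular facets form a chain, in which consecutive facets meet along a rational ray of the graph of $h$.

\begin{lemma}\label{Lem:Saturated}
Let $\nu$ be admissible, and let $m_0\ne0$ be a lattice point of the graph of $h$. If $m\in\Lambda$ satisfies $\psi(m)\ge0$ for the normals $\psi$ of the regular facets through $m_0$, then $m+Nm_0\in\Sigma$ for all large $N$.
\end{lemma}
\begin{proof}
Near $m_0$, the cone $C$ is defined by these inequalities. So $m+Nm_0+o$ is interior to $C$.
\end{proof}

We say that a sequence $(\nu_i)$ \emph{converges} to a full degree function $\nu$ if, for large $i$, the $\nu_i$ are given by orders on $\Lambda$ in one chart of $\nu$, and if each polynomial $P$ satisfies $\nu_i(P)=\nu(P)$ for all large $i$.

\begin{lemma}\label{Lem:Stability}
Let $\nu$ be admissible, with linear form $\delta$. Suppose that $\nu_i$ converges to $\nu$, and that $\delta_i\to\delta$, where $\delta_i$ is a linear form that is non-decreasing for the order of $\nu_i$. Then $\nu_i$ is admissible for large $i$, and its cone $C_i$ satisfies
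\[C_i\cap\{\delta_i\le1\}\longrightarrow C\cap\{\delta\le1\}\]
for the Hausdorff distance. The normal of each regular facet of $C$ is the normal of a regular facet of $C_i$ for all large $i$.
\end{lemma}
\begin{proof}
The exponent $\nu(P)$ occurs in the expansion of $P$, and $C\cap\{\delta\le1\}$ is compact. Thus
\[\delta_i(\nu_i(P))\ge\delta_i(\nu(P))\ge(1-\varepsilon_i)\,\delta(\nu(P)),\]
where $\varepsilon_i\to0$ does not depend on $P$. So $\nu_i$ is admissible, and \eqref{Eq:Count} gives
$\limsup\Vol(C_i\cap\{\delta_i\le1\})\le\Vol(C\cap\{\delta\le1\})$.
Each compact subset of the interior of $C\cap\{\delta\le1\}$ lies in $C_i\cap\{\delta_i\le1\}$ for large $i$. For convex sets, these two properties imply convergence.

The convex functions $h_i$ attached to the $C_i$ then converge to $h$, and so do their gradients in the interior of a linear piece of $h$. These gradients are integral, hence eventually constant.
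\end{proof}

\subsection{Cones with three regular facets}

\begin{proof}[Proof of Proposition~\ref{Prop:Cones}(3)]
Let $\psi_1,\psi_0,\psi_2$ be the normals of three consecutive regular facets, and let $\widehat C\supset C$ be the simplicial cone on which they are non-negative. We show that $C=\widehat C$.

\emph{Step 1: reduction to a divisorial valuation.}
By Lemma~\ref{Lem:Saturated}, there is for $i=1,2$ a non-constant polynomial $F_i$ whose value lies on the ray $\psi_0=\psi_i=0$. There are also finitely many polynomials whose values, together with $-\nu(F_i)$, generate the monoid
\[S_i=\{m\in\Lambda\mid\psi_0(m)\ge0,\ \psi_i(m)\ge0\}.\]
Fix a chart. Choose a sequence of rational linear forms $\ell$ that are negative on the $\nu(z_i)$ and tend to $\delta$, such that the $\ell$-leading part of each given polynomial $P$ is eventually a multiple of $\chi^{\nu(P)}$. This is possible, as each of these conditions only asks $\ell$ to be positive on finitely many positive elements of $\Lambda$.

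By Lemma~\ref{Lem:Stability}, if $\ell$ is far enough in the sequence, then \emph{every} total order refining $\ell$ gives an admissible degree function $\nu'$ with cone $C'\subset\widehat C$. These cones tend to $C$. It is thus enough to fix such an $\ell$ and to prove
\begin{equation}\label{Eq:Goal}
\Vol(C'\cap\{\ell\le1\})\ge\Vol(\widehat C\cap\{\ell\le1\}).
\end{equation}

Scale $\ell$ so that $\ell(\Lambda)=\ZZ$ and put $d=\ell\circ\nu'$. Each vertex of the Newton polygon of the $\ell$-leading part of a polynomial is its value for some refinement of $\ell$. So all exponents of this leading part lie in $\widehat C$. By the choice of our polynomials, taking the part of $\ell$-degree zero therefore gives a surjection
\[A_i=\{g\in\CC[x,y,z,F_i^{-1}]\mid d(g)\le0\}\longrightarrow\CC[S_i\cap\ker\ell]=:\cO(U_i).\]
The affine surfaces $U_1,U_2$ glue to a toric surface $U$ with rays $\psi_1,\psi_0,\psi_2$. The curve $Z\subset U$ attached to $\psi_0$ is complete. Let $e$ be the lattice length of the edge $\widehat C\cap\{\ell=1,\psi_0=0\}$.

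\emph{Step 2: a compactification with $U$ open in the boundary.}
Let $N$ be large and divisible. Embed $\A^3$ in a projective space by the polynomials with $d\le N$, and let $\overline V$ be the normalisation of the closure. The constant $1$ defines a hyperplane section $H$ with support $\partial=\overline V\setminus\A^3$. Let $W_i\subset\overline V$ be the affine open set where the section $F_i^{N/d(F_i)}$ does not vanish. Then $\cO(W_i)\subset A_i$, and $\cO(W_i)$ surjects onto $\cO(U_i)$. Thus $d$ is the order of the pole along a component $D_0$ of $\partial$, and $D_0\cap(W_1\cup W_2)=U$. The multiplicity of $D_0$ in $H$ is $N$, and $H\cdot Z=Ne$.

Let $E$ be the union of the other components of $\partial$. We claim that $U\cap E=\emptyset$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{Gro68}, a Cartier divisor in a normal threefold cannot be disconnected locally by removing a point. So if $U_i$ meets $E$, the intersection contains a curve. The local ring $\cO$ of $\overline V$ along this curve is excellent, normal and of dimension $2$, which implies that $\Spec(\cO)\setminus E$ is affine \cite[Theorem~3.1]{Har68}. The generic point of $D_0$ is closed in this affine scheme. Hence every rational function on $D_0$ lifts to a regular function on $\Spec(\cO)\setminus E$. But such a function is the quotient of an element of $\cO(W_i\setminus E)\subset A_i$ by a unit of $\cO$, so its restriction to $U_i$ has no pole along the curve. This contradiction proves the claim.

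So $U$ is open in $\partial$, and $Z$ is an effective $\QQ$-Cartier divisor on $\partial$.

\emph{Step 3: extending $Z$.}
Let $\pi\colon V\to\overline V$ be a resolution that is an isomorphism over $\A^3$, with boundary $\partial V$. Since $H^3_c(\CC^3,\QQ)=0$, the restriction $H^2(V,\QQ)\to H^2(\partial V,\QQ)$ is surjective. Since $H^2(\CC^3,\QQ)=0$, the components of $\partial V$ span $H^2(V,\QQ)$. We thus find a $\QQ$-divisor $G$, supported on $\partial V$, with
\[G|_{\partial V}\equiv\pi^*Z.\]
Let $a$ be its coefficient along the strict transform of $D_0$. As $G$ is trivial on the curves contracted by $\pi$, the negativity lemma \cite[Lemma~3.39]{KM98} gives $G=\frac aN\pi^*H$ over $\A^3\cup U$.

After further blow-ups in the boundary, $G=G_+-G_-$, where $G_+$ and $G_-$ are effective and disjoint. Suppose that $G'\in\{G_+,G_-\}$ does not contain the strict transform of $D_0$. Then its support lies over $\partial\setminus U$. So $G'$ is numerically trivial on its own support, and is therefore nef.

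We deduce that $G'=0$. Let $A$ be an ample divisor supported on $\partial V$. For each $k\ge1$, the divisor $kG'+A$ is ample. The sections of its $n$-th multiple are polynomials with $d\le\const\cdot n$, hence of degree at most $\const\cdot n$, where the constants do not depend on $k$. If $G'\neq0$ and $n$ is large and divisible, a general section has a pole of order $n(\const\cdot k-\const)$ along a component of $G'$. This is absurd for large $k$.

The image of a component of $\partial V$ other than the strict transform of $D_0$ either misses $Z$ or has dimension at most one. Hence
\[G\cdot(\pi^*H)^2=N\,Z\cdot H>0\qquad\text{and}\qquad G^3=aZ^2.\]
With the previous paragraph, this shows that $G$ is effective and that $a>0$. Intersecting $G$ with a curve lying over $Z$, we get $Z^2=ae>0$. So $G$ is nef on its support, and thus nef. The sections of $nG$ are polynomials with $d\le na$, so \eqref{Eq:Count} gives
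\[6\Vol(C'\cap\{\ell\le1\})\ge G^3/a^3=e^2/Z^2.\]

Finally, $Z^2>0$ means that the three rays of $U$ define a complete toric surface. It has Picard number one, so the divisor attached to the triangle $\widehat C\cap\{\ell=1\}$ is numerically equivalent to $(e/Z^2)Z$. Therefore $6\Vol(\widehat C\cap\{\ell\le1\})=e^2/Z^2$, which proves \eqref{Eq:Goal}.
\end{proof}

\begin{corollary}\label{Cor:Dual}
Let $\nu$ be admissible and let $\psi$ be an element of the dual cone $C^\vee$ with $\psi(o)>0$. Then $\psi$ is the sum of a non-negative combination of normals of regular facets and of an element of $C^\vee$ that vanishes on $o$. In particular, if $\psi$ spans an extremal ray of $C^\vee$, it is normal to a regular facet.
\end{corollary}
\begin{proof}
The function $h$ has at most three linear pieces. So the closure of $C+\RR_{\ge0}\,o$ is the polyhedral cone defined by the regular facets and by the condition $\gamma\in\overline\Theta$.
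\end{proof}

\section{Degree functions associated to automorphisms and the proof of Proposition~\ref{Prop:Path}}\label{Sec:Path}

In this section, $f$ is as in Proposition~\ref{Prop:Path}. Until the last proof of the section we also assume
\begin{equation}\label{Eq:Gap}
\lambda(f^{-1})<\lambda^2.
\end{equation}

\subsection{The invariant degree function}
The existence of an invariant valuation under the condition \eqref{Eq:Gap} is due to Dang and Favre \cite{DF21}, who build on \cite{BFJ08}. We need it in the form of a limit, and give a short proof along their lines.

\begin{lemma}\label{Lem:Eigen}
There is a degree function $\delta_0$ with values in $\QQ(\lambda)$, of rational rank $2$ and with residue field $\CC$, such that
\[\delta_0(P)\ge0,\qquad\delta_0(P\circ f)=\lambda\delta_0(P),\qquad\delta_0(J(P_1,P_2,P_3))\le0\]
for all non-zero polynomials $P,P_1,P_2,P_3$.
\end{lemma}
\begin{proof}
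Let $P$ be non-constant and put $c_n=\deg(P\circ f^n)/\deg(f^n)\le\deg P$. Work on a smooth projective model on which all maps involved are morphisms. Let $H,H',A_n$ be the pull-backs of a plane of $\PP^3$ by $\mathrm{id},f^{-1},f^n$, and let $B_n$ be the pull-back of a point of $\PP^1$ by $P\circ f^n$. These classes are nef.

If $(G,c)$ is $(H,c_n)$ or $(H',c_{n+1})$, then $E=B_n-cA_n$ satisfies $E\cdot G^2=0$. The Hodge index theorem for the form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot G$ gives
\[(E\cdot H\cdot H')^2\le\const\,(-E^2\cdot G)\le\const\,(A_n\cdot B_n\cdot G)\le\const\,\deg(f^{-n}).\]
The last inequality is seen by transporting the three classes by $f^n$. Moreover,
\[A_n\cdot H\cdot H'\ge\deg(f^n)/\deg(f)\ge\lambda^n/\deg(f).\]
So $c_n$ and $c_{n+1}$ both differ from $(B_n\cdot H\cdot H')/(A_n\cdot H\cdot H')$ by $O(\deg(f^{-n})^{1/2}\lambda^{-n})$. By \eqref{Eq:Gap}, the limit $\delta_0(P)=\lim c_n$ exists.

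This defines a non-trivial degree function. The ratio $\deg(f^{n+1})/\deg(f^n)$ tends to $\max_i\delta_0(f_i)$, which must be $\lambda$. Hence $\delta_0(P\circ f)=\lambda\delta_0(P)$. The inequality for $J$ holds for the usual degree, and passes to the limit because $\Jac(f^n)$ is constant.

The group of values $\Gamma$ satisfies $\lambda\Gamma=\Gamma$. Its rational rank is thus even, hence equal to $2$, and after scaling $\delta_0$ we have $\Gamma\subset\QQ(\lambda)$. As $\lambda$ is not a unit, $\Gamma$ is not finitely generated. By Abhyankar's inequality, the residue field is $\CC$.
\end{proof}

\subsection{Construction of the path}
Let $X,Y$ be polynomials such that $\delta_0(X)$ and $\delta_0(Y)$ are independent over $\QQ$. Consider the derivation $D=\Jac(X,Y,\cdot)/(XY)$, and put
\[\delta^D_t(P)=\sup_{i\ge0}\,(\delta_0(D^iP)+it),\qquad t_D=-\sup_P\delta_0(DP/P).\]
The last supremum may be taken over polynomials or over rational functions. We have $0\le t_D<\infty$ by Lemma~\ref{Lem:Eigen}, and $\delta^D_t=\delta_0$ if and only if $t\le t_D$.

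\begin{lemma}\label{Lem:Path}
We have $t_D=0$. There is $t_1>0$ such that $\delta_t=\delta^D_t$ is a degree function for $0\le t<t_1$, and such that {\rm(1)} and {\rm(2)} of Proposition~\ref{Prop:Path} hold. For each polynomial $P$, we have $\delta_t(P)=\delta_0(P)$ when $t$ is small.
\end{lemma}
\begin{proof}
\emph{Convergence.}
Take a model on which the divisors of $x,y,z,X,Y,\omega$ have normal crossings. The centre of $\delta_0$ is a closed point, with coordinates $z_1,z_2,z_3$. As $\delta_0$ has rational rank $2$, we may assume after a toroidal modification that $x,y,z,X,Y$ are units times monomials in $z_1,z_2$ only, and that
\[\omega=(\text{unit})\cdot\mu\cdot\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge dz_3\]
for a monomial $\mu$ in $z_1,z_2$. Then $\mu D$ is a regular vector field tangent to $z_1z_2=0$, and $\mu Dz_3$ is a unit.

The first property gives $\delta_0(D^ix)\le\delta_0(x)-i\delta_0(\mu)$, and similarly for $y$ and $z$. The second gives $t_D\le\delta_0(\mu)+\delta_0(z_3)<\delta_0(\mu)$. For $t<\delta_0(\mu)$, the terms in the definition of $\delta_t^D(P)$ therefore tend to $-\infty$. So $\delta_t^D(P)$ is the logarithm of a Gauss norm of the series $\exp(\zeta D)P$ in the variable $\zeta$, and $\delta^D_t$ is a degree function.

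\emph{Each polynomial satisfies $\delta^D_t(P)=\delta_0(P)$ for $t$ close to $t_D$.}
It is enough to see that the supremum defining $t_D$ is not attained. If $DP\neq0$, write $P^mX^aY^b=c+Q$ with $m\ge1$, $a,b\in\ZZ$, $c\in\CC^*$ and $\delta_0(Q)<0$. Then $DQ=m(c+Q)DP/P$, so $\delta_0(DQ/Q)>\delta_0(DP/P)$.

\emph{Independence of $(X,Y)$.}
Let $\widetilde D$ be attached to another pair $(\widetilde X,\widetilde Y)$. Take $t\notin\QQ(\lambda)$ slightly larger than $t_D$, so that $\delta^D_t$ and $\delta_0$ agree on $\widetilde X\widetilde Y$. For some $P$, the maximum in $\delta^D_t(P)$ is attained at an index $i>0$. Then $\delta^D_t$ is full and $\delta^D_t(J(X,Y,P))=-t$. By \eqref{Eq:Jac}, we get $\delta_t^D(\widetilde DQ)\le\delta_t^D(Q)-t$ for every rational function $Q$.

Since $\delta_0\le\delta^D_t$ on $\CC[x,y,z,1/(\widetilde X\widetilde Y)]$, it follows that $\delta_t^{\widetilde D}\le\delta_t^D$ on polynomials. Letting $t$ tend to $t_D$, we find $t_{\widetilde D}\ge t_D$. By symmetry and continuity, $t_{\widetilde D}=t_D$, and $\delta_t^{\widetilde D}=\delta^D_t$ for $t$ close to $t_D$.

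\emph{Invariance.}
For the pair $(X\circ f,Y\circ f)$, we have $\widetilde D(P\circ f)=\Jac(f)\cdot(DP)\circ f$. So $\delta^{\widetilde D}_t(P\circ f)=\lambda\delta^D_{t/\lambda}(P)$ and $t_{\widetilde D}=\lambda t_D$. This gives $t_D=0$ and Proposition~\ref{Prop:Path}(2).
\end{proof}

\begin{notation}
The function $t\mapsto\delta_t(P)$ is convex and piecewise affine. For $0<t<t_1$, let $j^+_t(P)\ge j^-_t(P)\ge0$ be its right and left derivatives, and put
\[\nu_t^\pm(P)=(\delta_t(P)-jt,\,j)\in\QQ(\lambda)\times\ZZ,\qquad\text{where }j=j_t^\pm(P).\]
We order the pairs $(\gamma,j)$ lexicographically by $(\gamma+jt,\pm j)$. Then $\nu_t^\pm$ is a full degree function. If $j^\pm_t(P)>0$, we have $\nu^\pm_t(DP)=\nu^\pm_t(P)-(0,1)$. Hence $o=(0,1)$, and the group of values is $M_t^\pm\times\ZZ$ for a lattice $M^\pm_t\subset\QQ(\lambda)$.

We embed $\QQ(\lambda)\times\ZZ$ in $\RR^3$ by the coordinates $(\gamma,\gamma',j)$, and also write $\delta_t$ for the linear form $\gamma+jt$. If $t\notin\QQ(\lambda)$, then $\nu^+_t=\nu^-_t$.
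\end{notation}

\begin{lemma}\label{Lem:Lattices}
For $s<t$ we have $M_t^+\subset M_t^-\subset M_s^+$, and $M^\pm_{t/\lambda}=\lambda^{-1}M_t^\pm$. When $s$ tends to $t$ from above, both $\nu_s^+$ and $\nu_s^-$ converge to $\nu_t^+$; in particular $M_s^\pm=M_t^+$ for $s$ close to $t$. The same holds from below with $\nu_t^-$.
\end{lemma}
\begin{proof}
If $P$ has value $(\gamma,j)$, the polynomial $(XY)^jD^jP$ has value $(\gamma+j\delta_0(XY),0)$. So $M^\pm_t$ is generated by the $\delta_0(P)$, where $P$ runs through the polynomials with $j^\pm_t(P)=0$. This gives the inclusions. The equality follows from Proposition~\ref{Prop:Path}(2).

Each rational function has the same value under $\nu_s^\pm$ and $\nu_t^+$, with the same sign, when $s>t$ is close to $t$. Apply this to the coordinates of a chart of $\nu^+_t$, and to generators of an affine neighbourhood of $q$ that vanish at $q$. We see that $\nu_s^\pm$ has centre $q$, and \S\ref{SubSec:Charts} gives the convergence.
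\end{proof}

\subsection{Leading polynomials}\label{SubSec:Leading}
Fix a time $u\in\QQ(\lambda)$ with $0<u<t_1$. As $\CC^*$ is divisible, the residue map of $\delta_0$ extends to a homomorphism $\mathrm{lc}\colon\CC(x,y,z)^*\to\CC^*$. For a polynomial $P\ne0$, put
\[\overline P(\zeta)=\sum_{\delta_0(D^iP)+iu=\delta_u(P)}\mathrm{lc}(D^iP)\,\frac{\zeta^i}{i!}\ \in\CC[\zeta].\]
The map $P\mapsto\overline P$ is multiplicative and extends to rational functions. If $\overline P$ is not constant, then $\overline{DP}=d\overline P/d\zeta$ and $\delta_u(DP)=\delta_u(P)-u$. For $c\in\CC\cup\{\infty\}$, define
\[\nu_c(P)=(\delta_u(P)-ju,\,j),\qquad j=\ord_c\overline P\ \text{ if }c\in\CC,\quad j=\deg\overline P\ \text{ if }c=\infty.\]
As before, $\nu_c$ is a full degree function with $o=(0,1)$ and with a group of values $M_c\times\ZZ$. We have $\nu_\infty=\nu_u^+$ and $\nu_0=\nu_u^-$. Let $\Phi\subset\CC(\zeta)$ be the field formed by $0$ and the $\overline Q$ with $\delta_u(Q)=0$.

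\begin{lemma}\label{Lem:Rotation}
There are $m\ge1$ and $\zeta_0\in\CC$ such that $\Phi=\CC((\zeta-\zeta_0)^m)$, and each $\overline P$ is an eigenvector for the rotation of order $m$ about $\zeta_0$. For $c\ne\zeta_0,\infty$, the lattice $M_c$ is the group of values $\widehat M$ of $\delta_u$. Moreover $M_{\zeta_0}=M_\infty$, and $\widehat M/M_\infty$ is cyclic of order $m$, generated by $u$.
\end{lemma}
\begin{proof}
As $\overline X$ and $\overline Y$ are constants, each $\overline Q$ has a power in $\Phi$. In particular $\Phi\neq\CC$, so $\Phi=\CC(\sigma)$ by L\"uroth's theorem, and some power $(d\sigma/d\zeta)^k$ lies in $\CC(\sigma)$. A germ of holomorphic map $\phi$ with $\sigma\circ\phi=\sigma$ then satisfies $(d\phi/d\zeta)^k=1$, so it is affine. Hence $\CC(\zeta)/\Phi$ is Galois, with a finite group of affine maps. Such a group consists of rotations about one point. Each $\overline Q$ has an invariant power, so it is an eigenvector.

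The eigenvalue only depends on $\delta_u(Q)$. It defines a homomorphism $\widehat M\to\ZZ/m\ZZ$ that sends $u$ to $1$, and $\delta_u(Q)$ to the common class of $\deg\overline Q$ and $\ord_{\zeta_0}\overline Q$. Its kernel is $M_\infty=M_{\zeta_0}$. At any other point $c$, some element of $\Phi$ has a simple zero, so $M_c=\widehat M$.
\end{proof}

We choose $\zeta_0=0$ if $m=1$. The \emph{index} of the time $u$ is $n=[M_u^-:M_u^+]$. It is the size of the orbit of $0$ under the rotation, which is $m$ if $\zeta_0\ne0$ and $1$ otherwise. Hence
\begin{equation}\label{Eq:Slope}
j^+_u(P)\ge n\,j^-_u(P)
\end{equation}
for each polynomial $P$. Times outside $\QQ(\lambda)$ have index $1$.

\subsection{Positivity}

\begin{lemma}\label{Lem:Negative}
We have $\lambda(f^{-1})\ge\sqrt{\lambda\lambda'}$. For each $t>0$ and each sign, some polynomial has a value $\nu_t^\pm(P)=(\gamma,j)$ with $\gamma<0$.
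\end{lemma}
\begin{proof}
Fix $t>0$. Let $P$ be a polynomial with $\delta_0(P)\notin M_t^+$, and let $s$ be the largest time with $\delta_s(P)=\delta_0(P)$. Then $0<s\le t$, $\delta_0(P)\in M_s^-$ and $j_s^+(P)\ge1$. Lemma~\ref{Lem:Lattices} and \eqref{Eq:Slope} give $j_t^+(P)\ge[M_s^+:M_t^+]$, and the index of $s$ is at most $\lambda\lambda'$. So the order of $\delta_0(P)$ modulo $M_t^+$ is at most $\lambda\lambda'\,j_t^+(P)$.

Apply this to $P_k=X\circ f^{-k}$, which has the value $\lambda^{-k}\delta_0(X)$. The norms of the non-zero elements of $M_t^+$ are bounded away from zero, so for large $k$
\[j_t^+(P_k)\ge\const\cdot(\lambda\lambda')^{k/2}.\]
For a fixed $t'>t$, we have $(t'-t)j_t^+(P)\le\delta_{t'}(P)\le\const\cdot\deg P$. This gives the first assertion.

Suppose that $\gamma\ge0$ for all polynomials and all times. Then $\delta_s(P)/s$ is a non-increasing function of $s$, so
\[t\,j_t^+(P_k)\le\delta_t(P_k)\le\lambda^k\delta_{t/\lambda^k}(P_k)=\delta_t(X).\]
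This contradicts the previous estimate. So $\gamma<0$ for some polynomial at some time. By Proposition~\ref{Prop:Path}(2), this happens at arbitrarily small times, and by convexity it persists at larger times.
\end{proof}

\begin{lemma}\label{Lem:Positive}
For each $t>0$, there is $c_t>0$ with $\delta_t(P)\ge c_t\deg P$ for all polynomials $P\neq0$.
\end{lemma}
\begin{proof}
Choose $0<s<t$ and let $C$ be the cone of $\nu^+_s$. The forms $j$ and $\delta_s$ are non-negative on $C$. We claim that $C$ contains no ray on which $\gamma=j=0$. By Lemma~\ref{Lem:Negative}, $C$ has interior points with $j=1$ and $\gamma<0$. Adding such a ray to them would give a half-strip of interior points with $j=1$ and $\gamma<0$. Its direction is irrational for the lattice $M_s^+$, so it would contain a lattice point $(\gamma,1)$. By Proposition~\ref{Prop:Cones}(1), some polynomial would then have the value $(\gamma,0)$, which contradicts $\delta_s\ge0$.

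So $C\cap\{j\le1,\ \delta_s\le1\}$ is bounded. If $\delta_t(P)\le N$, then $\delta_s(P)\le N$ and $j^+_s(P)\le N/(t-s)$. Hence the polynomials with $\delta_t\le N$ form a space of dimension $O(N^3)$.

Now let $P$ have degree $d\geq1$ and satisfy $\delta_t(P)\le\varepsilon d$. Among the polynomials of degree $\le N$, choose a complement $W$ to the multiples of $P$. Its dimension is asymptotic to $dN^2/2$. The sum of the spaces $P^kW$, $0\le k\le N/(\varepsilon d)$, is direct and has dimension asymptotic to $N^3/(2\varepsilon)$. On this sum, $\delta_t\le\const\cdot N$ with a constant that does not depend on $P$. So $\varepsilon$ is bounded from below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Path}]
By Lemmas~\ref{Lem:Eigen}, \ref{Lem:Path} and~\ref{Lem:Positive}, it only remains to see that \eqref{Eq:Gap} always holds. Each $g\in\Aut(\A^3)$ satisfies $\deg(g^{-1})\le\deg(g)^2$ \cite{BCW82}. So if \eqref{Eq:Gap} fails, then $\lambda(f^{-1})=\lambda^2$. In this case $f^{-1}$ satisfies all assumptions of this section, including \eqref{Eq:Gap}. Lemma~\ref{Lem:Negative}, applied to $f^{-1}$, gives $\lambda\ge\lambda\lambda'$, which contradicts $\lambda'>1$.
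\end{proof}

In particular, all the degree functions $\nu_t^\pm$ and $\nu_c$ are admissible.

\section{Variation of the cones and the proof of Theorem~\ref{Thm:Obstruction}}\label{Sec:Motion}

In this section, $f$ is as in Proposition~\ref{Prop:Ineq} and $r=\lambda/\lambda'$, so $1<r\le3$. The integer $(\lambda-1)(\lambda'-1)$ is positive, so $p\ge\lambda+\lambda'>2\sqrt p$. Hence $p\ge5$ and $p>\lambda$.

\subsection{States}
A \emph{state} is a pair $(t,\pm)$ with $0<t<t_1$. We always let $t$ \emph{decrease}: $(t,+)$ comes before $(t,-)$, which comes before all $(s,\pm)$ with $s<t$. By Lemma~\ref{Lem:Lattices}, the product of the indices of the times in $(t/\lambda,t]$ is $p$. So one of these times has index $p$, and all others have index $1$. If $u$ has index $p$, the states from $(u,-)$ to $(u/\lambda,+)$ form a \emph{phase}.

\begin{notation}
To a state we attach the cone $C$ of $\nu_t^\pm$ and the convex body $\Delta=C\cap\{\delta_t=1\}$, which we view in the plane of coordinates $(\gamma',j)$. It lies in the half-plane $j\ge0$. Its \emph{base} $\Delta\cap\{j=0\}$ is a segment $K=[\theta_L,\theta_R]$, which has positive length because of $X$ and $Y$. We put
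\[k=\theta_R-\theta_L,\qquad\rho=\frac1{\max_\Delta j},\qquad w=t-\rho,\qquad v=\frac1{2\area(\Delta)},\qquad\kappa=\frac\rho v,\]
\[\xi_L=\gamma'-\theta_L\gamma,\qquad\xi_R=\theta_R\gamma-\gamma'.\]
The state is \emph{left-regular} if $C$ has a facet $\xi_L+\beta j=0$ with $\beta>0$, and \emph{right-regular} if it has a facet $\xi_R+\alpha j=0$ with $\alpha>0$. These facets are the left and right \emph{sides}. We put $\beta=0$ if the state is not left-regular, and $\alpha=0$ if it is not right-regular.
\end{notation}

Changing the sign of the coordinate $\gamma'$ exchanges left and right, so each statement below has a mirror image. If the state is left-regular, Proposition~\ref{Prop:Cones}(2) gives
\begin{equation}\label{Eq:Integral}
\xi_L(M_t^\pm)\subset\beta\ZZ,\qquad\text{and in particular }\theta_L\ne0.
\end{equation}
If $\Delta$ is a triangle, its two sides have equations $\xi_L+\beta_*j=0$ and $\xi_R+\alpha_*j=0$, where $\beta=\max(\beta_*,0)$ and $\alpha=\max(\alpha_*,0)$. In this case
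\begin{equation}\label{Eq:Triangle}
\rho=vk,\qquad\kappa=k,\qquad w=(\alpha_*+\beta_*)/k.
\end{equation}

\begin{lemma}\label{Lem:Sides}
Each state satisfies $w>0$ and is left-regular or right-regular. If it is both, $\Delta$ is a triangle. The only regular facets are the base and the regular sides, and each regular side contains the highest point of $\Delta$.
\end{lemma}
\begin{proof}
The number $w$ is the supremum of $-\gamma/j$ over the values $(\gamma,j)$ of polynomials with $j>0$. It is positive by Lemma~\ref{Lem:Negative}. The form $\gamma+wj$ belongs to $C^\vee$, is positive on $o$ and vanishes at the highest points of $\Delta$. By Corollary~\ref{Cor:Dual}, these points lie on a regular facet other than the base. The base is regular and the regular facets form a chain. The remaining assertions follow from Proposition~\ref{Prop:Cones}(3).
\end{proof}

\begin{lemma}\label{Lem:Monotone}\leavevmode
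\begin{enumerate}
\item When the state advances, $K$ does not shrink and $w$ does not increase.
\item For two states of one phase at times $s<t$, we have $v_s\le v_t$ and $\kappa_s\ge\kappa_t$.
\item Passing from $(t,\pm)$ to $(t/\lambda,\pm)$ multiplies $\theta_L,\theta_R,k,\kappa$ by $r$ and divides $w,\alpha/\kappa,\beta/\kappa$ by $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{Lem:Saturated}, $K$ is the closure of the set of $\gamma'/\gamma$, where $(\gamma,0)\neq0$ is the value of a polynomial. Such a polynomial keeps its value at later states. If $P$ has value $(\gamma,j)$ with $j>0$, then $-\gamma/j$ is the zero of a tangent line to the non-negative convex function $t\mapsto\delta_t(P)$. This zero does not increase when $t$ decreases.

(2) Put $\tau=t-s$. If $P$ has value $(\gamma,j)$ at time $s$, then $\delta_t(P)\ge\delta_s(P)+\tau j$. Counting values and using \eqref{Eq:Count}, we get
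\[\area(\Delta_t)\le\int_{\Delta_s}(1+\tau j)^{-3}.\]
The length $l(j)$ of the horizontal chord of $\Delta_s$ at height $j$ is concave, so $l(j)/(1-\rho_sj)$ is non-decreasing. The mean of the decreasing function $(1+\tau j)^{-3}$ over $\Delta_s$ is thus at most its mean for the density $1-\rho_sj$ on $[0,1/\rho_s]$, which is $\rho_s/(\rho_s+\tau)$. Since $\rho_t\le\rho_s+\tau$ by (1), both inequalities follow.

(3) The cone at time $t/\lambda$ is the image of the cone at time $t$ under the map $(\gamma,\gamma',j)\mapsto(\gamma/\lambda,\gamma'/\lambda',j)$.
\end{proof}

\subsection{Crossings}\label{SubSec:Crossing}
Fix a time $u\in\QQ(\lambda)$ of index $n$, and use the notation of \S\ref{SubSec:Leading}. We describe the \emph{crossing} from $(u,+)$ to $(u,-)$. The data of these two states carry the superscripts $+$ and $-$.

On the plane $\delta_u=1$, we use the coordinates $\theta=\gamma'+ju'$ and $j$. This changes neither areas nor bases. The bodies attached to the $\nu_c$ all project onto the same interval $[\theta_{\min},\theta_{\max}]$. Write them as $\{b_c(\theta)\le j\le a_c(\theta)\}$, with $b_c\ge0$ convex and $a_c$ concave. The functions $a^+,b^+$ correspond to $c=\infty$, and $a^-,b^-$ to $c=0$.

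A \emph{tangent} of such a function is a one-sided tangent line at an interior point of the interval. It is an affine function $\eta$ of $\theta$, and we put $\eta[u]=u\cdot\eta(u'/u)$. The affine function $\eta-j$ extends to a linear form on $\RR^3$ whose value on $o$ is $\eta[u]-1$. A tangent gives an extremal ray of the dual cone. By Corollary~\ref{Cor:Dual},
\begin{equation}\label{Eq:Tangent}
\begin{array}{l}
\text{a tangent of $a_c$ comes from a regular facet if and only if $\eta[u]>1$,}\\
\text{a tangent of $b_c$ comes from a regular facet if and only if $\eta[u]<1$.}
\end{array}
\end{equation}
A side $\xi_L+\beta j=0$ has the equation
\begin{equation}\label{Eq:Side}
\theta-\theta_L=(\xi_L(u)-\beta)\,j.
\end{equation}
We call it \emph{upper}, \emph{vertical} or \emph{lower} according to whether $\xi_L(u)-\beta$ is positive, zero or negative. Suppose that the regular left side of $\Delta^+$ is lower. It contains the highest point, so it reaches $\theta_{\min}$. Then $b^+$ is affine on $[\theta_{\min},\theta_L^+]$, and $a^+=b^+$ at $\theta_{\min}$.

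\begin{lemma}\label{Lem:Crossing}
Put $\varphi=b^+-nb^-$.
\begin{enumerate}
\item We have $b^+=\sum_{c\in\CC}b_c$, and this sum is locally finite on the open interval. So $\varphi$ is convex, non-negative, and zero on $K^+$.
\item We have $a^-=(a^+-\varphi)/n$. In particular, $v^-=nv^+$, $\rho^-\ge n\rho^+$ and $\kappa^-\ge\kappa^+$.
\item Let $c\in\CC$, with $c\ne\zeta_0$ if $m>1$. Each tangent of $b_c$ satisfies $\eta[u]=0$ or $\eta[u]\ge\frac12$.
\item Each tangent of $\varphi$ satisfies $\eta[u]\ge1-n$. Hence, if $\Delta^+$ has no upper regular side, neither has $\Delta^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_c$ be the order of $u$ modulo $M_c$. It is $m$ for $c\in\{\zeta_0,\infty\}$ and $1$ otherwise. Take $0<g\in\widehat M$ such that $\theta=g'/g$ is interior to the interval. Let $B_N$ be the vector space formed by $0$ and by the $\overline P$, where $P$ is a polynomial with $\delta_u(P)=Ng$. By Proposition~\ref{Prop:Cones}(1), the numbers $j$ that $\nu_c$ gives on $B_N$ fill a progression of step $e_c$ in $[Ng\,b_c(\theta),Ng\,a_c(\theta)]$, up to a bounded distance from the ends. Computing $\dim B_N$ with $c=0$ and with $c=\infty$, we find $a^+-b^+=n(a^--b^-)$. These $\theta$ are dense, so (2) follows.

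(1) The inequality $b^+\ge\sum b_c$ is clear. For the converse, write $B_N=G_N\cdot W$, where $G_N$ is the greatest common divisor. Then $W$ is a space of polynomials in $\sigma=(\zeta-\zeta_0)^m$ without common zero. Let $d$ be their largest degree in $\sigma$. For large $N$, the function $\sigma$ is a quotient of two elements of $B_N$. So $W$ maps $\PP^1$ birationally onto a curve of degree $d$. The products of $i$ elements of $W$ thus span a subspace of bounded codimension in the polynomials of degree $\le id$, and this subspace contains a non-zero element of bounded degree. Hence
\[Ng\,b^+(\theta)\le\deg G_N=\sum_{c\in\CC}\ \min_{B_N}\ord_c.\]
Let $N$ run through the multiples of a fixed large integer. The roots of $G_N$ stay in a finite set, and we get $b^+(\theta)\le\sum b_c(\theta)$, with finitely many non-zero terms. By convexity, the sum is locally finite. Finally, $b_c=b^-$ for the $n$ points $c$ of the orbit of $0$, so $\varphi$ is the sum of the other $b_c$.

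(3), (4) Let $\eta$ be a tangent of $b_c$ with $\eta[u]<1$. By \eqref{Eq:Tangent} and Proposition~\ref{Prop:Cones}(2), the linear form $(j-\eta)/(1-\eta[u])$ is integral on $M_c\times\ZZ$. Its value on $(-e_cu,e_c)$ is $e_c/(1-\eta[u])$, which is therefore a positive integer. For $e_c=1$ this gives (3). In general it gives $\eta[u]\ge1-e_c$. The function $b_{\zeta_0}$ is a summand of $\varphi$ only if $n=m$, which proves the first part of (4). The second part follows from (2) and \eqref{Eq:Tangent}.
\end{proof}

\begin{definition}
The crossing is a \emph{left move} if $\Delta^+$ is a triangle, $\theta_{\min}<\theta_L^+$ and $b^-=0$. A left move is \emph{raising} if $n=1$ and $\beta^-/k^->\beta^+/k^+$. Right moves are defined symmetrically.
\end{definition}

After a left move, $\Delta^-$ is a triangle with base $[\theta_{\min},\theta_R^+]$, whose apex lies over $\theta_L^+$.

\begin{lemma}\label{Lem:Move}
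A left move satisfies
\begin{equation}\label{Eq:Move}
w^-=w^++v^+k^+-v^-k^-\qquad\text{and}\qquad v^-(k^--k^+)\ge\beta^+/k^+.
\end{equation}
If it is raising, then $\alpha^+=\alpha^-=:\alpha$ and $v^+=v^-=:v$ satisfy
\begin{equation}\label{Eq:Raising}
w^-\le\alpha/k^+\qquad\text{and}\qquad v<\alpha/(k^+)^2.
\end{equation}
\end{lemma}
\begin{proof}
The equality holds because $u=w^\pm+v^\pm k^\pm$. The apex of $\Delta^+$ is $(\theta_{\min},1/\rho^+)$, so \eqref{Eq:Side} gives $\beta^+_*-\xi^+_L(u)=v^+k^+(k^--k^+)$. The left side of $\Delta^+$ is a tangent $\eta$ of $\varphi$, and
\[\frac{\beta^+_*}{\beta^+_*-\xi^+_L(u)}=1-\eta[u]\le n.\]
This proves \eqref{Eq:Move}.

If $n=1$, the right side keeps its equation and $w^-=w^+-v(k^--k^+)$. With \eqref{Eq:Triangle} and \eqref{Eq:Move}, we get $0<w^-\le\alpha_*/k^+$, so $\alpha_*=\alpha$, and
\[\frac{\beta_*^-}{k^-}-\frac{\beta_*^+}{k^+}=(k^--k^+)\Bigl(\frac{\alpha}{k^+k^-}-v\Bigr).\]
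The left-hand side is positive for a raising move.
\end{proof}

\begin{lemma}\label{Lem:IndexOne}
Suppose that $n=1$ and $\Delta^+\neq\Delta^-$. After possibly exchanging left and right, $\Delta^+$ and $\Delta^-$ agree over $\theta\ge\theta_L^+$, and one of the following holds:
\begin{enumerate}
\item neither of the two states is left-regular;
\item both are left-regular, $\theta_L^-=\theta_L^+$, $\beta^->\beta^+$ and $\beta^-/\kappa^-=\beta^+/\kappa^+$;
\item the crossing is a left move, and both states are right-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\varphi\ne0$. If $\varphi$ is non-zero to the left of $K^+$, it has a tangent of negative slope that is $\le0$ at $\theta_L^+$. As $\eta[u]\ge0$, we get $u'/u\le\theta_L^+$. If $\varphi$ is non-zero to the right of $K^+$, we similarly get $u'/u\ge\theta_R^+$. We may thus assume that $\varphi$ vanishes for $\theta\ge\theta^+_L$.

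Suppose first that $(u,+)$ is left-regular. Its left side is lower, so $b^+$ is an affine function $\eta$ on $[\theta_{\min},\theta_L^+]$, with $\eta[u]<1$. On this interval, each convex summand of $b^+$ is a multiple of $\eta$. In particular $\eta[u]\ge0$, and $b^-=\varepsilon\eta$ there, with $0\le\varepsilon<1$.

If $\varepsilon=0$, then $a^-=b^-=0$ at $\theta_{\min}$, so a regular left side of $\Delta^-$ would be upper. If the two states were not right-regular, Lemma~\ref{Lem:Crossing}(4) would leave $\Delta^-$ without any regular side. So they are right-regular, $\Delta^+$ is a triangle, and we are in case (3).

If $\varepsilon>0$, at least two of the functions $b_c$ of Lemma~\ref{Lem:Crossing}(3) are non-zero on the interval. Indeed, for $m=1$ we take $b^-$ and a summand of $\varphi$, and for $m>1$ we take two summands of $\varphi$ in one orbit. As $\eta[u]<1$, this forces $\eta[u]=0$, that is, $\xi^+_L(u)=0$. By \eqref{Eq:Side}, the state $(u,-)$ is left-regular with $\beta^-=\beta^+/\varepsilon$. Its highest point lies on its left side, so $\rho^-=\rho^+/\varepsilon$. This is case (2).

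It remains to treat the case where $(u,-)$ is left-regular and $(u,+)$ is not. Then both states are right-regular, so $\Delta^-$ is a triangle. As $a^-=a^+-\varphi$ is not affine, both sides of $\Delta^-$ are upper, $b^-=0$ and $\varphi=b^+$. The concave functions $a^+$ and $-\varphi$ are affine on either side of the unique corner of $a^-$, which must thus lie at $\theta_L^+$. The left piece of $a^+=a^-+\varphi$ satisfies $\eta[u]>1$. So it comes from a regular facet, which can only be the right side of $\Delta^+$. Hence $a^+$ is affine, $\Delta^+$ is a triangle, and we are in case (3).
\end{proof}

\subsection{Phases}
Crossings may accumulate, and $\Delta$ may also vary continuously. The next lemma shows that regular sides can nevertheless be followed.

\begin{lemma}\label{Lem:Phase}
The following hold inside a phase.
\begin{enumerate}
\item After a left-regular state, and until the next left move or the end of the phase, all states are left-regular, $\theta_L$ is constant and $\beta$ does not decrease.
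\item The two states of a left move are right-regular.
\item If no raising left move occurs between two states, then $\beta/\kappa$ is not larger at the later state than at the earlier one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) follows from Lemmas~\ref{Lem:IndexOne} and~\ref{Lem:Sides}. Let $I$ be a maximal interval of left-regular states of the phase with the same $\theta_L$. By Lemmas~\ref{Lem:Stability} and~\ref{Lem:Lattices}, if $(t,+)\in I$, then the states at times slightly larger than $t$ have the same left side. If $(t,-)\in I$, the same holds for slightly smaller times. With Lemmas~\ref{Lem:Monotone}(2), \ref{Lem:Crossing}(2) and~\ref{Lem:IndexOne}, it follows that $\beta$ does not decrease and $\beta/\kappa$ does not increase along $I$.

The number $\kappa$ stays between two positive constants on the phase. So $\beta$ stays between two positive constants on $I$, and takes finitely many values by \eqref{Eq:Integral}. The left side contains the highest point, so it does not shrink to a point when the bodies converge. By Lemma~\ref{Lem:Stability}, $I$ therefore has a first and a last state. Each of them is an end of the phase or is adjacent to a crossing that leaves $I$. By Lemma~\ref{Lem:IndexOne}, such a crossing is a left move. This proves (1).

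For (3), we may assume that the later state is left-regular, and we go backwards from it. The number $\beta/\kappa$ does not decrease, neither inside an interval $I$ nor at a left move that is not raising. So $\beta$ is bounded away from zero, and the integral form $\xi_L/\beta$ takes finitely many values. We thus reach the earlier state after finitely many moves.
\end{proof}

\begin{proposition}\label{Prop:Opposite}
In each phase, some raising move is followed by a move on the opposite side.
\end{proposition}
\begin{proof}
All phases are rescaled copies of each other. Suppose that the statement is false. Fix a time $u$ of index $p$, and use the notation of \S\ref{SubSec:Crossing}.

\emph{Step 1: if $(u,+)$ is left-regular and there is no raising left move, then $(u,-)$ is left-regular and the left side of $\Delta^+$ is not upper.}
Compare $(u,-)$ with the last state $(u/\lambda,+)$ of its phase. Lemmas~\ref{Lem:Phase}(3) and~\ref{Lem:Monotone}(3) give $\beta^-/\kappa^-\ge\beta^+/(\lambda\kappa^+)$, so
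\[\beta^-\ge\beta^+/\lambda>\beta^+/p.\]
Suppose that the left side of $\Delta^+$ is upper. As $pu\in M_u^+$, \eqref{Eq:Integral} gives $\xi_L(u)-\beta^+\ge\beta^+/p$. Moreover $\theta^\pm_L=\theta_{\min}$, and $a^-=a^+/p$ on $K^+$. By \eqref{Eq:Side},
\[\beta^-=\beta^+-(p-1)(\xi_L(u)-\beta^+)\le\beta^+/p,\]
a contradiction.

By our assumption, all raising moves are on the same side. If there is a raising right move, no left move follows it in its phase, so $(u,+)$ is left-regular by Lemma~\ref{Lem:Phase}. If there is no raising move, we may choose any regular side of $(u,+)$. Up to symmetry, we may thus assume that the hypotheses of Step~1 hold.

\emph{Step 2: $(u,+)$ is right-regular.}
Otherwise $\Delta^+$ has no upper regular side, and neither has $\Delta^-$. A triangle has an upper side, so $(u,-)$ is not right-regular. We also have $\theta_L^-=\theta_L^+$. Indeed, if $\theta_L^-<\theta_L^+$, then the left side of $\Delta^+$ is lower, the summand $b^-$ of $b^+$ vanishes on $[\theta_{\min},\theta^+_L]$, and the left side of $\Delta^-$ is upper.

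By Lemma~\ref{Lem:Phase}(2)--(3), a left move in the phase of $(u,-)$ would be preceded by a raising right move. So there is none, and $\theta_L$ is the same at $(u,+)$ and at $(u/\lambda,+)$. Lemma~\ref{Lem:Monotone}(3) gives $\theta_L=0$, which contradicts \eqref{Eq:Integral}.

\emph{Step 3: a bound for $\alpha^+$.}
Now $\Delta^+$ is a triangle whose right side is regular and upper. By the mirror image of Step~1, the phase ending at $(u,+)$ contains a raising right move. Let $k_0$ be the width $k$ just before this move. Just after it, we have $w\le\beta/k_0$ by \eqref{Eq:Raising}. Until the end of the phase, $w$ does not increase and $\beta$ does not decrease. Thus $(\alpha^++\beta^+)/k^+\le\beta^+/k_0$, and
\begin{equation}\label{Eq:Alpha}
\frac{\alpha^+}{(k^+)^2}\le\frac{\beta^+(k^+-k_0)}{k_0(k^+)^2}\le\frac{\beta^+}{4k_0^2}.
\end{equation}

\emph{Step 4: the next left move.}
We claim that there is a left move, from a width $k_1$ to a width $k_2$, such that
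\begin{equation}\label{Eq:Claim}
k_2\le rk_0,\qquad v^-(k_2-k_1)\ge\frac{\beta^+}{k_1},\qquad\Bigl(1-\frac1p\Bigr)v^-<\frac{\alpha^+}{(k^+)^2}.
\end{equation}
Note that $rk_0$ is the width just before a raising right move in the phase of $(u,-)$.

If $\theta_L^-<\theta_L^+$, the crossing at $u$ is itself a left move, and we take this one. The first two inequalities follow from Lemma~\ref{Lem:Monotone}(1) and \eqref{Eq:Move}. The third one follows from the second and from
\[0<w^-=\frac{\alpha^++\beta^+}{k^+}-\Bigl(1-\frac1p\Bigr)v^-k^+-v^-(k^--k^+).\]

Otherwise $K^-=K^+$. The left side of $\Delta^+$ is vertical or lower and $b^-\le b^+$, so \eqref{Eq:Side} gives $\beta^-\ge\beta^+$. As $\theta_L\ne0$, the phase of $(u,-)$ contains a left move, and we take the first one. It precedes all raising right moves of this phase. So $k_2\le rk_0$, and $(u,-)$ is right-regular by Lemma~\ref{Lem:Phase}(2)--(3). Just before this move we have $\beta\ge\beta^+$ and $v\le v^-$, so \eqref{Eq:Move} gives the second inequality. Finally, $\Delta^-$ is a triangle, and the third inequality follows from
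\[\frac{\beta^+}{k^+}<\frac{\alpha^-+\beta^-}{k^+}=w^-=\frac{\alpha^++\beta^+}{k^+}-\Bigl(1-\frac1p\Bigr)v^-k^+.\]

Combining \eqref{Eq:Alpha} and \eqref{Eq:Claim}, we obtain
\[rk_0\ge k_2>k_1+4\Bigl(1-\frac1p\Bigr)\frac{k_0^2}{k_1}\ge4k_0\sqrt{1-\frac1p}>3k_0.\]
This contradicts $r\le3$.
\end{proof}

\subsection{The two inequalities}

\begin{proof}[Proof of Proposition~\ref{Prop:Ineq}]
Consider the phase starting at $(u,-)$, where $u$ has index $p$. By Proposition~\ref{Prop:Opposite}, we may assume that it contains a raising right move that is followed by a left move. Let $k_0$ and $\beta>0$ be the values just before the raising move. By Lemma~\ref{Lem:Phase}(1), there is a first left move after it. Let $k_1,w_1$ be the values before this left move, $k_2,w_2$ the values after it, and $v$ the value on both of its states.

We have $k_0\le k_1\le k_2\le rk_0$. By \eqref{Eq:Move}, \eqref{Eq:Raising} and the monotonicity of $w$, $v$ and $\beta$,
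\begin{equation}\label{Eq:Final}
w_1\le\frac\beta{k_0},\qquad v<\frac\beta{k_0^2},\qquad w_1-w_2=v(k_2-k_1)\ge\frac\beta{k_1}.
\end{equation}
Hence $k_2>k_1+k_0^2/k_1\ge2k_0$, so $r>2$. This is the first inequality.

For the second one, \eqref{Eq:Final} gives
\begin{equation}\label{Eq:Upper}
w_2\le\frac{\beta(k_1-k_0)}{k_0k_1}\le\frac{v(k_2-k_1)(k_1-k_0)}{k_0}\le\frac{v(k_2-k_0)^2}{4k_0}.
\end{equation}
At the time $u$, the inequality $\rho^-\ge p\rho^+$ reads $pw^+\ge(p-1)u+w^-$. The phase ends with $w=w^+/\lambda$, so $w^+\le\lambda w_2$. Moreover $w^-\ge w_1$, and $u$ is larger than the time $w_1+vk_1$ of the left move. Therefore $\lambda w_2>w_1+(1-\frac1p)vk_1$, and
\[(\lambda-1)w_2>v(k_2-k_1)+\Bigl(1-\frac1p\Bigr)vk_1>\Bigl(1-\frac1p\Bigr)vk_2.\]
With \eqref{Eq:Upper} and $1\le k_2/k_0\le r$, we find
\[4\Bigl(1-\frac1p\Bigr)<(\lambda-1)\frac{(k_2-k_0)^2}{k_0k_2}\le(\lambda-1)\frac{(r-1)^2}{r}=\frac{(\lambda-1)(\lambda-\lambda')^2}{p}.\qedhere\]
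\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Obstruction}]
If $\lambda\le2\lambda'$, then $\lambda'^2\ge p/2\ge1$. As $\lambda'$ is positive and irrational, we get $\lambda'>1$. So $\lambda$ is excluded by the first inequality of Proposition~\ref{Prop:Ineq}.

If $\lambda=(5+\sqrt5)/2$, then $p=5$, $\lambda'>1$ and $\lambda/\lambda'=(3+\sqrt5)/2<3$. Moreover
\[(\lambda-1)(\lambda-\lambda')^2=\frac{15+5\sqrt5}2<16=4(p-1),\]
so $\lambda$ is excluded by the second inequality.

In both cases, $\lambda$ does not occur in dimension $3$, and hence not in smaller dimensions. It occurs in dimension $4$ by \cite[Theorem~2]{BvS22}.
\end{proof}

\section{Explicit dynamical degrees of prime norm and the proof of Theorem~\ref{Thm:Examples}}\label{Sec:Examples}

\subsection{Compositions of automorphisms of Nagata type}
In this section, $\kk$ is an arbitrary field.

\begin{proposition}\label{Prop:Nagata}
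Let $q,l,h,i$ be integers with $1\le l<q$, $h\ge q+2$ and $1\le i\le(q-l)h$. The largest root $\lambda$ of
\[x^2-\bigl(i+q-1+h(q+l)\bigr)x+(qi+l)\]
is the dynamical degree of an automorphism of $\A^3$.
\end{proposition}
\begin{proof}
Put $Q=xz-y^q$ and $f=g_4\circ g_3\circ g_2\circ g_1$, where
\begin{align*}
g_1&=\Bigl(x,\ y+xQ,\ z+\tfrac{(y+xQ)^q-y^q}{x}\Bigr),&g_2&=(x,\ y,\ z+x^{i-1}y^l),\\
g_3&=\Bigl(x+\tfrac{(y+zQ)^q-y^q}{z},\ y+zQ,\ z\Bigr),&g_4&=(y,\ z,\ x+y^{h-2}z).
\end{align*}
The maps $g_1$ and $g_3$ are variants of Nagata's automorphism \cite{Nag72}. They preserve $Q$, and their inverses are obtained by changing $Q$ into $-Q$. Also, $Q\circ g_2=Q+x^iy^l$.

For real numbers $A,B$, put $a=(q-1)A+qB$ and $b=(i+l)A+lB$. The linear map
\[(A,B)\longmapsto\bigl(a+b,\ (h-1)(a+b)+a\bigr)\]
has positive entries, trace $i+q-1+h(q+l)$ and determinant $qi+l$. Let $(A,B)$ be a positive eigenvector for $\lambda$. Give $x,y,z$ the weights
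\[(\mu_1,\mu_2,\mu_3)=(A,\ a/\lambda,\ B-A).\]
We have $0<\mu_2<A$ and $B=(h-1)A+\mu_2$. So the weights are positive, $B>q\mu_2$, and $iA<(q-l)(A+B)$. The last inequality says that $b-A<a$.

In each line of the following table, the first summand has a larger weighted degree than the second. So all leading parts are monomials.
\[
\begin{array}{|l|l|}
\hline
\text{polynomial}&\text{weighted degree}\\
\hline
Q=xz-y^q&B\\
y_1=xQ+y&A+B\\
z_1=(y_1^q+Q)/x&a\\
z_2=z_1+x^{i-1}y_1^l&a=\lambda\mu_2\\
Q_2=x^iy_1^l+Q&b\\
y_3=z_2Q_2+y_1&a+b=\lambda\mu_1\\
x_3=(y_3^q+Q_2)/z_2&q(a+b)-a\\
x_4=y_3^{h-2}z_2+x_3&(h-2)(a+b)+a=\lambda\mu_3\\
\hline
\end{array}
\]
We have $f=(y_3,z_2,x_4)$. The leading part of $f$ is a monomial map, so no cancellation occurs under iteration. The components of $f^n$ thus have weighted degrees $\lambda^n\mu_1,\lambda^n\mu_2,\lambda^n\mu_3$, and $\lambda(f)=\lambda$ (see \cite[Proposition~A]{BvS22}).
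\end{proof}

For example, $(q,l,h,i)=(4,1,6,13)$ gives $\lambda=23+2\sqrt{119}$. It has trace $46$ and norm $53$, so it is not of the form \eqref{Eq:Known}.

\subsection{Prime norms}

\begin{proof}[Proof of Theorem~\ref{Thm:Examples}]
Finitely many primes can be handled by the polynomial $x^2-(p+2)x+p$, which is of the form \eqref{Eq:Known}. So let $p$ be large, and put $q_0=\lfloor(4p)^{1/3}\rfloor$. The number
\[\frac p{q_0-1}-\frac{2p}{q_0}+\frac p{q_0+1}=\frac{2p}{q_0^3-q_0}\]
is close to $\frac12$. Hence the fractional parts of $p/(q_0-1)$, $p/q_0$ and $p/(q_0+1)$ are not all larger than $\frac78$. We can thus choose $q\in\{q_0-1,q_0,q_0+1\}$ such that $p=qi+l$ with $1\le l\le\frac78q$.

Then $i$ is asymptotic to $q^2/4$, so Proposition~\ref{Prop:Nagata} applies with $h=3q$. It gives a root $\lambda$ of $x^2-Tx+p$ with $\lambda<T\le7q^2=O(p^{2/3})$. This polynomial is irreducible, because $0<T<p+1$.
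\end{proof}

The smallest quadratic weak Perron number on which our results are silent is $3+\sqrt2$, of norm $7$. In view of the gap between the two theorems, we ask the following.

\begin{question}\label{Question}
Is $3+\sqrt2$ the dynamical degree of an automorphism of $\A^3_\CC$? Is the exponent $2/3$ in Theorem~\ref{Thm:Examples} optimal?
\end{question}

\end{document}
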